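\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\WF}{W\!F_a}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Analytic Wave Front Set for Solutions to Schr\"odinger Equations with Trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

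\begin{document}
\maketitle

\begin{abstract}
Martinez, Nakamura and Sordoni characterized the analytic wave front set of $e^{-itH}u_0$ in the nontrapping region, for short-range analytic perturbations $H$ of the Laplacian on $\re^n$. We study the trapped region. We prove that the analytic smoothing effect is equivalent to a local decay condition, which holds in particular for hyperbolic trapped sets of negative pressure. We also prove that analytic singularities are diffracted along unstable curves. For hyperbolic trapping in dimension two, a single incoming ray makes whole unstable manifolds singular, and we obtain a formula for the analytic wave front set, taken locally uniformly in time, at every point of the phase space. The formula holds under the decay condition, whenever the incoming singularities contain no stable arc.
\end{abstract}

\section{Introduction}

This paper is about the analytic singularities of $u(t)=e^{-itH}u_0$, where $H$ is an analytic short-range perturbation of the Laplacian $H_0$ on $\re^n$ whose geodesic flow has trapped trajectories. We give a necessary and sufficient condition for the analytic smoothing effect to survive the trapping. For hyperbolic trapping in the plane, we compute the analytic wave front set of $u$ from that of the free solution $u^0(t)=e^{-itH_0}u_0$.

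\vskip 0.2cm
The microlocal theory of the Schr\"odinger smoothing effect goes back to Craig, Kappeler and Strauss \cite{CKS}. Hassell and Wunsch \cite{HaWu} and Nakamura \cite{Na} turned it into a characterization of the $C^\infty$ wave front set. In the analytic category, smoothing is due to Robbiano and Zuily \cite{RoZu} and to Martinez, Nakamura and Sordoni \cite{MNS1}. The latter authors then obtained the characterization, for short-range \cite{MNS2} and long-range \cite{MNS3} perturbations. For $t>0$, all these theorems concern points whose backward trajectory escapes to infinity.

\vskip 0.2cm
What is known in the presence of trapping concerns Sobolev or $C^\infty$ regularity. Doi \cite{Do} showed that any trapped geodesic destroys the local gain of half a derivative. For thin hyperbolic trapped sets the loss is arbitrarily small \cite{Bu,Da}, and Taira \cite{Tai} deduced from resolvent bounds that the fundamental solution is $C^\infty$. Datchev and Vasy \cite{DaVa} propagate semiclassical estimates through trapped sets. These arguments have errors $\cO(h^\infty)$, which are too large to detect analyticity. We know of no earlier result on the analytic wave front set of $u$ at trapped points.

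\vskip 0.2cm
There are two questions. The first is whether the trapped set can carry a singularity that the free solution does not bring to it. At frequency $1/h$, the time $t$ corresponds to the geodesic time $t/h$. An exponential rate of escape should therefore give a factor $e^{-ct/h}$, which is just what analyticity requires. Theorem~\ref{thA} confirms this and proves the converse. Thus nontrapping is not necessary for analytic smoothing, in contrast with Doi's theorem.

\vskip 0.2cm
The second question is where a singularity goes once it has reached the trapped set. Invariance under the flow only forces it onto the limit set of the incoming ray. Theorem~\ref{thB} shows that a singular hyperbolic set must radiate along a whole unstable curve, unless a whole stable half-curve is singular. In dimension two the two theorems fit together and give the exact formula of Theorem~\ref{thC}.

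\vskip 0.2cm
Our basic estimate is a pointwise variant of the exponential weight estimates of \cite{Sj,Ma}, and we prove it by the maximum principle. For Theorem~\ref{thB}, we transport gaps in the wave front set to all small scales and then add up their harmonic measures. This last step is inspired by the proof of Kashiwara's watermelon theorem (see \cite{Sj}), and by the use of porosity in the fractal uncertainty principle of Bourgain and Dyatlov \cite{BoDy}.

\vskip 0.2cm
The results are stated in Section~2, and the basic estimate is proved in Section~3. Section~4 treats the nontrapping region, Section~5 the regularity at the trapped set, and Section~6 the diffraction. The proofs are completed in Section~7. In the Appendix we derive the decay condition from resolvent estimates.

\section{Notations and Main Results}

We keep the setting of \cite{MNS2}. Let $H_0=-\frac12\Delta$ and
\[
H=\frac12\sum_{j,k=1}^nD_ja_{j,k}(x)D_k+\frac12\sum_{j=1}^n\bigl(a_j(x)D_j+D_ja_j(x)\bigr)+a_0(x),\qquad D_j=-i\partial_{x_j}.
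\]

\begin{ass}
The coefficients are real on $\re^n$, where $(a_{j,k})$ is symmetric and positive definite. For some $\nu>0$ and $\sigma\in(0,1]$, they extend holomorphically to $\{|\Im x|<\nu\jap{\Re x}\}$ and satisfy there
\[
a_{j,k}-\delta_{j,k}=\cO(\jap x^{-1-\sigma}),\qquad a_j=\cO(\jap x^{-\sigma})\ \ (j\ge1),\qquad a_0=\cO(\jap x^{1-\sigma}).
\]
\end{ass}

Let $p=\frac12\sum a_{j,k}\xi_j\xi_k$ and $\Phi^s=\exp sH_p$. We denote by $NT_\pm$ the set of points of $T^*\re^n\setminus0$ that escape as $s\to\pm\infty$, and by $\cT_\pm$ its complement in $T^*\re^n\setminus0$. For large $|x|$, the function $|x|^2$ is strictly convex along trajectories. Hence $\cT_\pm$ is closed, and the trapped set
\[
K=\cT_+\cap\cT_-\cap\{p=1/2\}
\]
is compact. For $\rho\in NT_-$, the point $F_-(\rho)=(x_-,\xi_-)$ is defined by $\Phi^s\rho=(x_-+s\xi_-,\xi_-)+o(1)$ as $s\to-\infty$.

For $\alpha=(x,\xi)$ and $0<h\le1$ we set
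\[
g_\alpha(y)=(\pi h)^{-n/4}e^{i\xi\cdot(y-x)/h-(y-x)^2/2h},\qquad Tf(\alpha)=\jap{f,g_\alpha}_{L^2}.
\]
A bounded family $f$ in $L^2$, which may depend on $h$ and on other parameters, is called \emph{negligible} on a set $U$ if $|Tf|\le Ce^{-\delta/h}$ on $U$, with uniform constants $C,\delta>0$. A point $\rho\in T^*\re^n\setminus0$ lies outside $\WF(f)$ exactly when $f$ is negligible near $\rho$ \cite{Sj}. For a solution $u$, we define $\WF(u;t_0)$ by
\[
\rho\notin\WF(u;t_0)\iff\{u(t)\}_{|t-t_0|<\eps}\text{ is negligible near $\rho$, for some }\eps>0 .
\]
This is an analytic counterpart of the space-time wave front sets of \cite{La,FuIt}; Remark~\ref{remtime} explains why it is needed here. In the nontrapping region, the theorem of \cite{MNS2} takes the form
\begin{equation}\label{mns}
\WF(u;t)\cap NT_-=F_-^{-1}\bigl(\WF(u^0;t)\bigr),\qquad t>0 .
\end{equation}
Section~4 contains a short proof of this uniform version.

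\begin{ass}
For every compact set $\cC\subset T^*\re^n\setminus0$ and every $\tau>0$, there is $c>0$ with the following property. For each small $h$, one can find $s\in[\log(1/h),\tau/h]$ such that
\[
\sup_{\alpha,\beta\in\cC}|\jap{e^{-ishH}g_\alpha,g_\beta}|\le h^{n+1}e^{-cs}.
\]
\end{ass}

Thus a sufficiently large polynomial gain after a logarithmic time is enough.

\begin{thm}\label{thA}
Under Assumption A, the following are equivalent.
\begin{itemize}
\item[\rm(i)] Assumption B holds.
\item[\rm(ii)] For all $u_0\in L^2(\re^n)$ and $t>0$,
\[
\WF(u;t)\cap\cT_-=\emptyset\iff\WF(u^0;t)\cap F_-(\cT_+\cap NT_-)=\emptyset .
\]
\item[\rm(iii)] For all $t>0$ and all compactly supported $u_0\in L^2(\re^n)$, the function $e^{-itH}u_0$ is real analytic on $\re^n$.
\item[\rm(iv)] For all $t\ne0$, the kernel of $e^{-itH}$ is real analytic on $\re^n\times\re^n$.
\end{itemize}
\end{thm}

\begin{prop}\label{press}
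Under Assumption A, Assumption B holds if $K$ is hyperbolic and the topological pressure of $-\varphi_+/2$ is negative, where $\varphi_+$ is the infinitesimal unstable Jacobian. For $n=2$ the pressure condition means $\dim_HK<2$. More generally, Assumption B follows from the polynomial resolvent bound {\rm(R)} of the Appendix.
\end{prop}

We call a compact invariant set $\Lambda\subset K$ \emph{dominated} if it carries continuous invariant line bundles $E^u,E^s$ such that the symplectic form is nondegenerate on $E^u\oplus E^s$ and, for $s\ge0$,
\[
\lambda_s(\rho):=\|d\Phi^s|_{E^u(\rho)}\|\ge ce^{cs},\qquad \|d\Phi^s|_{E^c(\rho)}\|\le Ce^{-cs}\lambda_s(\rho).
\]
Here $E^c$ is the symplectic orthogonal of $E^u\oplus E^s$. Since $d\Phi^s$ is symplectic, the same estimates hold for the reversed flow, with $E^s$ in place of $E^u$. Through each $\rho\in\Lambda$ pass the strong unstable and stable curves $W^u(\rho)$ and $W^s(\rho)$. They are uniformly smooth and depend continuously on $\rho$ \cite{HPS}. For $n=2$ every hyperbolic set is dominated, with $E^c$ spanned by $H_p$ and $\xi\cdot\partial_\xi$.

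\begin{thm}\label{thB}
Suppose Assumption A. Let $u_0\in L^2(\re^n)$ and $t\in\re$, and let $\Lambda\subset\WF(u;t)$ be a nonempty dominated set. Then, for some $\rho\in\Lambda$, the set $\WF(u;t)$ contains either $W^u(\rho)$ or one of the two halves of $W^s(\rho)\setminus\{\rho\}$.
\end{thm}

Now let $n=2$ and let $K$ be hyperbolic, with basic sets $\Lambda_1,\dots,\Lambda_m$. We write $W^s(\Lambda_j)$ (resp. $W^u(\Lambda_j)$) for the conic set generated by the points of $\{p=1/2\}$ that tend to $\Lambda_j$ as $s\to+\infty$ (resp. $s\to-\infty$). Given $u_0$ and $t>0$, set
\[
S_0=F_-^{-1}\bigl(\WF(u^0;t)\bigr).
\]
Let $J$ be the smallest set of indices that contains every $j$ with $S_0\cap W^s(\Lambda_j)\ne\emptyset$, and that contains $k$ whenever $j\in J$ and $W^u(\Lambda_j)\cap W^s(\Lambda_k)\ne\emptyset$. Our main result is the following.

\begin{thm}\label{thC}
Let $n=2$, suppose Assumptions A and B, and let $K$ be hyperbolic. Let $u_0\in L^2(\re^2)$ and $t>0$. If $S_0$ contains no nontrivial arc of a curve $W^s(\rho)$, $\rho\in K$, then
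\begin{equation}\label{formula}
\WF(u;t)=S_0\cup\bigcup_{j\in J}W^u(\Lambda_j).
\end{equation}
The inclusion $\subset$ holds without the condition on arcs, and the inclusion $\supset$ holds without Assumption B.
\end{thm}

In particular, \eqref{formula} applies when the free solution is singular along finitely many rays. There are symmetric statements for $t<0$.

\begin{rem}\label{remtime}
If $K\ne\emptyset$, then $\WF(u(t))$ is not determined by $\WF(u^0(t))$. Indeed, choose $u(t)=\sum_j j^{-2}g_\rho|_{h=2^{-j}}$ with $\rho\in K$. Its wave front set is a half-line in $\cT_-$, so $u^0(t)$ is analytic by \cite{MNS2}, as it is for $u_0=0$. On the other hand, $\WF(u;t)=\WF(u(t))$ for $t$ outside a meagre set. To see this, discard the boundaries of the closed sets $\{t:|Tu(t)|\le ke^{-1/kh}\text{ on }U\text{ for all }h\}$, for $k\in\mathbb N$ and $U$ in a countable basis.
\end{rem}

\begin{rem}
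The condition on arcs cannot be omitted. By the time-reversed theorem, a solution with a single outgoing singular ray, issued from $\Lambda_j$, is singular on all of $W^s(\Lambda_j)$. It is not singular on all of $W^u(\Lambda_j)$.
\end{rem}

\begin{rem}
Here is a standard way to produce examples. Take a nontrapping, radial, compactly supported perturbation of the metric, whose deflection angle stays below $\pi$ and attains $2\pi/3$ as a regular value. Put three copies at the vertices of an equilateral triangle of large side $L$. Trapped rays must go around the triangle, with boundedly many choices and an expansion of order $L$ at each vertex. So $K$ is a nonempty hyperbolic set of negative pressure. This persists after convolution with a narrow Gaussian, which gives Assumption~A.
\end{rem}

\begin{rem}
A resonance-free strip is conjectured for all hyperbolic trapped sets \cite{Zw}. In dimension two the pressure condition has been removed by Vacossin \cite{Va} for obstacles and potentials, and by Tao \cite{Tao} for negatively curved asymptotically hyperbolic surfaces. We expect their method to give (R) for every planar hyperbolic $K$, but we do not prove this here.
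\end{rem}

\section{Preliminaries}

We set $P=h^2H$, so that $e^{-isP/h}u(t)=u(t+hs)$, and we assume $\|u_0\|\le1$. The closed unit ball of $\re^{2n}$ is denoted by $\bb$.

To a real symplectic matrix $B$, with $n\times n$ blocks $B_{jk}$, we attach the symmetric matrix $Z=(B_{21}+iB_{22})(B_{11}+iB_{12})^{-1}$, which has $\Im Z>0$. We define
\[
g^B_\alpha(y)=c_Bh^{-n/4}e^{i(\xi\cdot(y-x)+\frac12Z(y-x)\cdot(y-x))/h},\qquad T^Bf(\alpha)=\jap{f,g_\alpha^B},
\]
where $c_B>0$ makes $\|g^B_\alpha\|=1$. We call $B$ the \emph{window}. The following facts are classical \cite{Fo}. The metaplectic operator of $B'$ sends $g^B_\alpha$ to $g^{B'B}_{B'\alpha}$, up to a phase, and
\begin{gather}
f=(2\pi h)^{-n}\int T^Bf(\alpha)\,g^B_\alpha\,d\alpha,\label{inv}\\
|\jap{g^B_\alpha,g^{B'}_\beta}|\le\exp\Bigl(-\frac1{2h}(B\,{}^t\!B+B'\,{}^t\!B')^{-1}(\alpha-\beta)\cdot(\alpha-\beta)\Bigr).\label{over}
\end{gather}
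Split the integral \eqref{inv} for $B'$ where the quadratic form in \eqref{over} equals $4\delta$. For bounded $B,B'$ and all $\delta>0$, this gives
\begin{equation}\label{window}
|T^Bf(\alpha)|\le Ce^{-\delta/h}\|f\|+C\sup\bigl\{|T^{B'}f(\beta)|:\beta\in\alpha+2\sqrt\delta\,(B\bb+B'\bb)\bigr\}.
\end{equation}
So negligibility near a point does not depend on the window. Since $g_{x,\lambda\xi}$ is a Gaussian centered at $(x,\xi)$ for the parameter $h/\lambda$, the closed set $\WF(u;t)$ is conic.

\vskip 0.2cm
Let $M\ge1$, and let $Q(s)=\sum_{|\mu|\le2}c_\mu(s,y)(hD_y)^\mu$ for $0\le s\le s_0\le M$. Its coefficients are continuous in $s$, may depend on $h$, and are bounded by $M(\jap y/h)^M$ together with two $y$-derivatives. Let $q(s,y,\eta)$ be a real symbol, polynomial of degree at most $2$ in $\eta$, and let $\gamma(s)=(y(s),\eta(s))$ be a trajectory of $H_q$ with $|\gamma|\le M$. We assume that, in the complex ball $|y-y(s)|<1/M$, the coefficients of $Q$ and $q$ are holomorphic, are bounded by $M$, and differ by at most $Mh$. Finally, let $B(s)$ solve $\dot B=dH_q(\gamma)B$, with $B(0)$ symplectic and $\|B(0)\|\le M$.

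\begin{prop}\label{max}
There are $C,\delta_0>0$, depending only on $M$ and $n$, such that every $L^2$-continuous solution of $ih\partial_sv=Qv$ with $\|v(s)\|\le1$ satisfies, for $0<\delta\le\delta_0$,
\[
|T^{B(s_0)}v(s_0)(\gamma(s_0))|\le Ce^{-\delta/h}+C\sup_{\gamma(0)+\sqrt\delta B(0)\bb}|T^{B(0)}v(0)| .
\]
\end{prop}

\begin{proof}
We may assume that $h$ is small. Let $V_s=T^{B(s)}v(s)$, let $W(s)=\overline{Z(s)}$, and set
\[
\psi(s,\alpha)=-(1+s)|B(s)^{-1}(\alpha-\gamma(s))|^2,\qquad m(s)=\sup_\alpha e^{\psi/h}|V_s(\alpha)| .
\]
We show that, if $m(s)>e^{-\delta/h}$, then $\partial_s\log(e^{\psi/h}|V_s|)\le C$ at each point $\alpha=(x,\xi)$ where the supremum is attained. This implies $m(s_0)\le e^{Cs_0}\max(m(0),e^{-\delta/h})$, and hence the result.

Since $|V_s|\le1$, such a point satisfies $d:=|\alpha-\gamma(s)|=\cO(\sqrt\delta)$ and $|V_s(\alpha)|>e^{-\delta/h}$. For a function $b(y)$ we write
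\[
[b]=V_s(\alpha)^{-1}\int b\,v(s)\,\overline{g^{B(s)}_\alpha}\,dy,\qquad w=[y-x]\in\co^n .
\]
We have $h\partial_x\log|V_s|=-\Im(Ww)$ and $h\partial_\xi\log|V_s|=\Im w$. At the maximum, therefore,
\begin{equation}\label{first}
\Im(Ww)=\partial_x\psi,\qquad\Im w=-\partial_\xi\psi,\qquad\text{and so }w=\cO(d).
\end{equation}

Next, consider the entire function $F(\zeta)=[e^{\zeta\cdot(y-x-w)/h}]$. It satisfies $F(0)=1$ and $\nabla F(0)=0$. Multiplication by $e^{\zeta\cdot(y-x)/h}$ turns the conjugate Gaussian centered at $\alpha$ into one centered at $\alpha+\ell(\zeta)$, times a constant of modulus $e^{r(\zeta)/h}$. Here $\ell$ is real linear and $r$ is a real quadratic form, both bounded. By maximality,
\[
h\log|F(\zeta)|\le\psi(s,\alpha)-\psi(s,\alpha+\ell(\zeta))+r(\zeta)-\Re(\zeta\cdot w).
\]
The right-hand side is a polynomial of degree two. It touches the left-hand side at $0$, so its linear part vanishes. Thus $|F(\zeta)|\le e^{C|\zeta|^2/h}$, and the Cauchy estimates with radius $\sqrt{h|k|}$ give
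\begin{equation}\label{moments}
|[(y-x-w)^k]|\le(Ch|k|)^{|k|/2}\qquad(k\in\mathbb N^n).
\end{equation}

Integration by parts gives $ih\partial_sV_s(\alpha)=[b]\,V_s(\alpha)$, where $b$ is polynomially bounded in $y$ and $1/h$. In a fixed complex neighborhood of $x$, the function $b$ is holomorphic and
\[
b(y)=q\bigl(s,y,\xi+W(y-x)\bigr)+\tfrac12\dot W(y-x)\cdot(y-x)+\cO(h).
\]
Expand $b$ at $x+w$ up to order $N=\lfloor\eps/h\rfloor$, with $\eps>0$ small and fixed. The linear terms contribute $0$ to $[b]$, and by \eqref{moments} the higher terms contribute $\cO(h)$ in total. The remainder is $\cO((C|y-x-w|)^N)$ on $\re^n$, plus a polynomially bounded function that vanishes near $x$. Its product with the Gaussian has $L^2$ norm at most
\[
C\bigl(C(|w|+\sqrt{hN})\bigr)^N+Ce^{-c/h}\le Ce^{-\eps'/h},
\]
where $\eps'>0$ is independent of small $\delta$. Taking $\delta_0<\eps'/2$, we obtain $[b]=b(x+w)+\cO(h)$.

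Since $B$ solves the linearized equation, $W$ solves the Riccati equation
\[
\dot W+q_{yy}+q_{y\eta}W+Wq_{\eta y}+Wq_{\eta\eta}W=0
\]
along $\gamma$. So the quadratic Taylor coefficients of $b$ at $x$ are $\cO(d+h)$. With \eqref{first}, this gives
\[
h\partial_s\log|V_s(\alpha)|=\Im[b]=H_q\psi+\cO(d^3+h).
\]
Finally, $(\partial_s+H_q)\psi=-|B^{-1}(\alpha-\gamma)|^2+\cO(d^3)$. For $\delta_0$ small the negative term absorbs $\cO(d^3)$, which proves the claim.
\end{proof}

We apply this to $\pm P$, going from the time $s$ to the time $0$, and then use \eqref{window}.

\begin{cor}\label{step}
Let $\alpha,s,B,B'$ and $\|f\|$ stay in bounded sets. There are $C,\delta_0>0$ such that, for $0<\delta\le\delta_0$,
\[
|T^Bf(\alpha)|\le Ce^{-\delta/h}+C\sup_\beta|T^{B'}e^{-isP/h}f(\beta)|,
\]
where $\beta$ ranges over $\Phi^s\alpha+3\sqrt\delta\,\bigl(d\Phi^s(\alpha)B\bb+B'\bb\bigr)$. In particular, $\WF(u;t)$ is invariant under $\Phi^s$.
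\end{cor}

It will matter that $C$ is independent of $h$, and that the factor $3$ is universal. We also need localization in energy.

\begin{lem}\label{energy}
For $\eps>0$ we have $\|\mathbf 1_{\{|P-p(\alpha)|\ge\eps\}}g_\alpha\|\le Ce^{-c/h}$, locally uniformly in $\alpha$.
\end{lem}

\begin{proof}
Write $g_\alpha^{-1}(P-p(\alpha))g_\alpha=\sum_{|\mu|\le2}c_\mu(y)(hD)^\mu$. In the strip $|\Im y|<\nu/2$ we have $c_\mu=\cO(\jap{y-x})$ and $c_0=\cO((|y-x|+h)\jap{y-x})$. Let $r>0$ be small and $k=\lfloor r^2/h\rfloor$. Then $(P-p(\alpha))^kg_\alpha=b_kg_\alpha$, and the Cauchy estimates on $k$ nested polydiscs of radius at most $r$ give
\[
|b_k(y)|\le\bigl(C\jap{y-x}(|y-x|+r)\bigr)^k,\qquad y\in\re^n .
\]
Since $\||y-x|^jg_\alpha\|\le(C\sqrt{hj})^j$, we get $\|b_kg_\alpha\|\le(Cr)^k$. Choose $Cr\le\eps/2$ and use the spectral theorem.
\end{proof}

\section{The Nontrapping Region}

We use the pseudoconformal transformation $G_sf(y)=|s|^{n/2}e^{-is y^2/2h}f(sy)$. It is the metaplectic operator of $\kappa_s(x,\xi)=(x/s,s\xi-x)$. Let $\rho\in NT_-$ and $F_-(\rho)=(x_-,\xi_-)$. The momentum of $\Phi^s\rho$ is $\xi_-+\cO(|s|^{-1-\sigma})$, so
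\[
\gamma_\rho(s):=\kappa_s\Phi^s\rho\longrightarrow(\xi_-,-x_-)\qquad(s\to-\infty).
\]

\begin{lem}\label{lens}
Let $\rho\in NT_-$ and $t_1>0$. There is $s_0>0$ such that, for any family of pairs $(f,s)$ with $\|f\|\le1$ and $s_0\le s\le t_1/h$, the function $e^{-isP/h}f$ is negligible near $\rho$ if and only if $G_{-s}f$ is negligible in a ball of fixed radius about $\gamma_\rho(-s)$.
\end{lem}

\begin{proof}
Choose $s_0\ge1$ so that the position component of $\gamma_\rho(s')$ has norm at least $|\xi_-|/2$ for $s'\le-s_0$. Set $w(s')=G_{s'}e^{-i(s+s')P/h}f$ for $-s\le s'\le-s_0$. By Corollary~\ref{step}, $e^{-isP/h}f$ is negligible near $\rho$ if and only if $w(-s_0)$ is negligible near $\gamma_\rho(-s_0)$. A direct computation gives $ih\partial_{s'}w=Qw$, with
\[
Q=\frac{(hD_y)^2}{2s'^2}+(P-h^2H_0)\Bigl(s'y,\;y+\frac{hD_y}{s'}\Bigr),
\]
the last term being obtained by substitution for $x$ and $hD_x$.

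In a complex ball of fixed radius about the position of $\gamma_\rho(s')$, all coefficients of $Q$ are holomorphic and $\cO(|s'|^{-1-\sigma})$. For the terms $ha_j(s'y)$ and $h^2a_0(s'y)$, this uses $h|s'|\le t_1$. Hence, in the time variable $|s'|^{-\sigma}\in(0,1]$, Proposition~\ref{max} applies uniformly and in both directions. We take for $q$ the real symbol that includes these two terms.

The $s'$-integrals of these two terms tend to $0$ with $h$. So the trajectory of $q$ issued from $\gamma_\rho(-s_0)$ is $\gamma_\rho+o(1)$, and the flow of $q$ is uniformly bi-Lipschitz near it. Applying Proposition~\ref{max} to the nearby trajectories finishes the proof.
\end{proof}

Take $f=u_0$ and $s=t/h$ with $t$ near $t_0>0$. Then $\rho\notin\WF(u;t_0)$ if and only if $G_{-t/h}u_0$ is negligible near $(\xi_-,-x_-)$. By the same lemma for $H_0$, this is equivalent to $F_-(\rho)\notin\WF(u^0;t_0)$. This proves \eqref{mns}.

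\begin{lem}\label{out}
Let $U\subset NT_-$ and $\cC\subset T^*\re^n$ be compact, with $\Phi^{-s}U\cap\cC=\emptyset$ for all $s\ge0$. Then $e^{-isP/h}g_\alpha$ is negligible on $U$, uniformly for $\alpha\in\cC$ and $0\le s\le1/h$.
\end{lem}

\begin{proof}
We work near one point $\rho\in U$. If $s_1$ is large and $s\ge s_1$, the norm of $G_{-s}g_\alpha$ in $\{|y|\ge|\xi_-|/8\}$ is $\cO(e^{-c/h})$, and Lemma~\ref{lens} applies. For $s\le s_1$, use Corollary~\ref{step} and \eqref{over}.
\end{proof}

\section{Regularity at the Trapped Set}

Fix $t_0$, and set $S=\WF(u;t_0)$ and $\Sigma=S\cup\cT_-$. Both sets are closed, conic and invariant.

\begin{prop}\label{repel}
Suppose Assumptions A and B. Let $K'\subset K$ be compact and invariant. Suppose that $K'$ has a compact neighborhood $V$ in $\{p=1/2\}$ such that every point of $\Sigma$ whose forward trajectory stays in $V$ belongs to $K'$. Then $S\cap K'=\emptyset$.
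\end{prop}

\begin{proof}
\emph{Step 1: a repelling neighborhood.} We follow \cite{Co}. By compactness, all points of $\Sigma\cap\partial V$ leave $V$ in some forward time less than a constant $k_0$. Let $N_0$ be the set of points that stay in $V$ during $[0,k_0]$. It is a compact neighborhood of $K'$. A backward trajectory from $N_0\cap\Sigma$ cannot reach $\partial V$, so it stays in $N_0$. The decreasing compact sets $\Phi^{-k}(N_0\cap\Sigma)$ have their intersection in $K'$. Hence they lie in the interior of $N_0$ for large $k$. Set
\[
N=\{(x,\lambda\xi):(x,\xi)\in N_0,\ 1/3\le\lambda\le3\},\qquad\cZ=\Sigma\cap\{1/8\le p\le2\}.
\]
By homogeneity, $\Phi^{-k}(N\cap\cZ)\subset\mathop{\rm int}N$ for all $k$ larger than or equal to some $k_1\ge1$.

The compact set $\bigcup_{k_1\le k\le2k_1}\Phi^{-k}N$ is therefore covered by the interiors of two compact sets $N'\subset\mathop{\rm int}N$ and $\cR\subset(T^*\re^n\setminus0)\setminus\cZ$. Corollary~\ref{step} gives, for $\|f\|\le1$, $k\in[k_1,2k_1]$ and $\delta$ small,
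\begin{equation}\label{block}
\sup_N|Te^{-ikP/h}f|\le C\Bigl(e^{-\delta/h}+\sup_{\cR}|Tf|+\sup_{N'}|Tf|\Bigr).
\end{equation}

\emph{Step 2: an energy cutoff.} Let $\varphi$ be the convolution of $\mathbf 1_{[1/8,2]}$ with $(2\pi h)^{-1/2}e^{-E^2/2h}$, and let $\tilde u=\varphi(P)u$. Then
\[
\tilde u(t)=\int\hat\varphi(s)\,u(t+hs)\,ds,\qquad|\hat\varphi(s)|\le Ch^{-1}e^{-s^2/2h}.
\]
So, for $t$ near $t_0$, $\tilde u(t)$ is negligible near every point outside $S$. By Lemma~\ref{energy}, it is also negligible near every point where $p\notin[1/8,2]$, and $u-\tilde u$ is negligible near $K'$. It thus suffices to show that
\[
m(t)=\sup_N|T\tilde u(t)|\le1
\]
is exponentially small for $t$ near $t_0$.

\emph{Step 3: splitting the solution.} For $t$ near $t_0$, write $e^{-isP/h}\tilde u(t)=v_1(s)+v_2(s)$, where
\[
v_1(s)=(2\pi h)^{-n}\int_NT\tilde u(t)(\alpha)\,e^{-isP/h}g_\alpha\,d\alpha .
\]
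Both terms solve the equation, and both have norm at most $1$ by \eqref{inv}.

We claim that $v_1(s)$ is negligible on $\cR$ for $0\le s\le1/h$. Let $\beta\in\cR$. Either $p(\beta)\notin[1/8,2]$, or $\beta\notin\Sigma$. We can therefore choose compact neighborhoods $U$ of $\beta$ and $\cC$ of $N\cap\cZ$ such that either $p(U)\cap p(\cC)=\emptyset$, or $U\subset NT_-$ and the backward trajectories from $U$ miss $\cC$. The part of the integral over $\cC$ is negligible on $U$, by Lemma~\ref{energy} in the first case and by Lemma~\ref{out} in the second. On $N\setminus\cC$, the function $T\tilde u(t)$ is exponentially small by Step~2. The claim follows.

Consequently $v_2(s)$ is negligible on $\cR$, as long as $s\le1/h$ and $t,t+hs$ stay in a fixed neighborhood $I$ of $t_0$. Moreover, $v_2(0)$ is negligible on $N'$, by \eqref{inv} and \eqref{over}. Any $s\ge k_1$ is a sum of at most $s$ numbers in $[k_1,2k_1]$. Iterating \eqref{block}, we find constants $C_1,\delta_1>0$ such that, for these $t$ and $s$,
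\begin{equation}\label{v2}
\sup_N|Tv_2(s)|\le e^{C_1s-\delta_1/h}.
\end{equation}

\emph{Step 4: iteration.} Choose $\tau\in(0,1]$ with $C_1\tau\le\delta_1/2$ and $[t_0-3\tau,t_0+3\tau]\subset I$. Let $c$ and $s=s(h)$ be given by Assumption B for $N$ and $\tau$. For small $h$ we have $\sup_N|Tv_1(s)|\le e^{-cs}m(t)$, and so, by \eqref{v2},
\[
m(t+hs)\le e^{-cs}m(t)+e^{-\delta_1/2h}.
\]
We iterate this $\lceil\tau/hs\rceil$ times, which takes a total time between $\tau$ and $2\tau$. The result is $m(t)\le e^{-c\tau/h}+Ch^{-1}e^{-\delta_1/2h}$ for $|t-t_0|\le\tau$.
\end{proof}

\section{Diffraction along Unstable Curves}

In this section we prove Theorem~\ref{thB}. Let $S=\WF(u;t_0)$, and let $\Lambda\subset S$ be a nonempty dominated set. We argue by contradiction and suppose that, for every $\rho\in\Lambda$, neither $W^u(\rho)$ nor either half of $W^s(\rho)$ is contained in $S$.

We say that $u$ is \emph{$\delta$-small} on a set, for the window $B$, if $|T^Bu(t)|\le Ce^{-\delta/h}$ there for $t$ near $t_0$. The default window is the identity. For $\rho\in\Lambda$, choose a symplectic matrix $B_\rho$, bounded uniformly in $\rho$, as follows. In the coordinates $(X,\Xi)=(X_1,X',\Xi_1,\Xi')$, it maps the $X_1$-axis isometrically to $E^u$, the $\Xi_1$-axis to $E^s$, and the $(X',\Xi')$-space to $E^c$.

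The first lemma finds gaps at every small scale $r$. The point is that $\eta$ depends neither on $r$ nor on $L$.

\begin{lem}\label{gaps}
There is $\eta>0$ with the following property. Let $L>0$, let $r>0$ be small enough in terms of $L$, and let $\rho\in\Lambda$. Then there are numbers $a$ and $b_-<0<b_+$, with moduli in $[2\eta,1]$, such that $u$ is $\eta r^2$-small on the set of points $\rho+rB_\rho(X,\Xi)$ with
\[
|(X,\Xi)|\le L,\qquad\min\bigl(|X_1-a|,\,|\Xi_1-b_+|,\,|\Xi_1-b_-|\bigr)\le\eta .
\]
\end{lem}

\begin{proof}
By compactness, there are $L_0$ and a small $\eps>0$ such that, for each $\rho\in\Lambda$, each of the three curves contains a point at arc length at most $L_0$ from $\rho$ and at distance at least $2\eps$ from $S$. This arc length is at least $2\eps$, since $\rho\in S$. For some $\delta_1>0$, $u$ is $\delta_1$-small on the $\eps$-neighborhood of all these points. We construct $a$; the numbers $b_\pm$ are obtained by reversing the time.

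Write $\rho_k=\Phi^k\rho$ and $\lambda_k=\lambda_k(\rho)$. Let $\ell$ be the first integer with $r\lambda_\ell\ge C_0$, where $C_0$ is a large constant. Take a point $q_\ell\in W^u(\rho_\ell)$ as above, and set $q_k=\Phi^{k-\ell}q_\ell$. The arc length $d_k$ from $\rho_k$ to $q_k$ decays exponentially in $\ell-k$, and
\[
d_{k+1}/d_k=(\lambda_{k+1}/\lambda_k)(1+\cO(d_k)).
\]
Hence $d_k\asymp\lambda_k/\lambda_\ell\asymp r\lambda_k$. If $C_0$ is fixed large enough, then $q_0=\rho+rB_\rho(a,0,0,0)+\cO(r^2)$ with $c\le|a|\le1$.

Let $\eta_1>0$ be small. Let $\beta_0=\rho+rB_\rho(X,\Xi)$ with $|X_1-a|\le\eta_1$ and $|(X,\Xi)|\le L$, and let $(\beta_k)$ be any sequence with $|\beta_{k+1}-\Phi^1\beta_k|\le\eta_1r$. We claim that $|\beta_\ell-q_\ell|\le\eps$. As long as they are bounded, the vectors $v_k=\beta_k-q_k$ satisfy
\[
v_{k+1}=d\Phi^1(\rho_k)v_k+\cO\bigl((r\lambda_k+|v_k|)|v_k|+\eta_1r\bigr).
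\]
By domination, $\|d\Phi^{k-j}(\rho_j)\|\le C\lambda_k/\lambda_j$. So the numbers $m_k=|v_k|/(r\lambda_k)$ satisfy, for $r$ small,
\[
m_k\le C\eta_1+\eps_k+C\sum_{j<k}r\lambda_j(m_j+m_j^2),\qquad\eps_k=C(1+L)e^{-ck},
\]
with $C$ independent of $L$. We have $r\lambda_j\le Ce^{-c(\ell-j)}$. Thus $\sum_{j\le\ell}r\lambda_j\le C$, while $\sum_{j\le\ell}r\lambda_j(\eps_j+\eps_j^2)\to0$ as $r\to0$ with $L$ fixed. The numbers $n_k=(m_k-\eps_k)_+$ therefore satisfy
\[
n_k\le C\eta_1+o(1)+C\sum_{j<k}r\lambda_j(n_j+n_j^2).
\]
By induction and Gronwall's lemma, $n_k\le C\eta_1+o(1)\le1$ for all $k\le\ell$. Hence $|v_\ell|\le C\eta_1+o(1)$. This proves the claim, with $\eta_1$ independent of $L$.

Now apply Corollary~\ref{step} $\ell$ times, with $s=1$, $B=B'=I$ and $\delta=(\eta_1r/C)^2$. Here $C$ is chosen so that $\beta$ stays within $\eta_1r$ of $\Phi^1\alpha$. For $r$ small we have $\delta\le\min(\delta_0,\delta_1)$, and $\ell$ is independent of $h$. So $u$ is $\delta$-small on the set of points $\beta_0$. It remains to take $\eta\le\min(\eta_1,\eta_1^2/C^2,c/2)$.
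\end{proof}

We now fix $\rho\in\Lambda$, and we use the flow to see the gaps with squeezed windows. For $\theta\in(0,1]$, let $D_\theta(X,\Xi)=(\theta^{1/2}X_1,X',\theta^{-1/2}\Xi_1,\Xi')$.

\begin{lem}\label{squeeze}
There is $\eta\in(0,1/2)$ such that the following holds, for points $\rho+rB_\rho(X,\Xi)$ with $|(X,\Xi)|\le3$.
\begin{itemize}
\item[\rm(a)] For $r$ small, there are $b_\pm$ with $\pm b_\pm\in[2\eta,1]$ such that $u$ is $\eta r^2$-small on $\{|\Xi_1-b_\pm|\le\eta\}$, for the window $B_\rho$.
\item[\rm(b)] For $\theta\in(0,1]$ and $r$ small in terms of $\theta$, there is $a$ with $|a|\in[2\eta,1]$ such that $u$ is $\eta\theta r^2$-small on $\{|X_1-\theta a|\le\eta\theta\}$, for the window $B_\rho D_\theta$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{gaps} and \eqref{window}. For (b), choose $s\ge0$ with $\lambda_s(\rho)=\theta^{-1/2}$. Set $r'=r\theta^{1/2}$ and $\rho'=\Phi^s\rho$, and use the coordinates $\rho'+r'B_{\rho'}(\cdot)$ near $\rho'$.

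If $\alpha=\rho+rB_\rho(X,\Xi)$, then the first coordinate of $\Phi^s\alpha$ is $\pm X_1/\theta+\cO_\theta(r)$, with a fixed sign, and the others are $\cO_\theta(1)$. On the set
\[
B_{\rho'}^{-1}\bigl(d\Phi^s(\alpha)B_\rho D_\theta\bb+\bb\bigr),
\]
the first coordinate is at most $C+\cO_\theta(r)$ in modulus, with $C$ independent of $\theta$, because $\lambda_s\theta^{1/2}=1$. The other coordinates are again $\cO_\theta(1)$.

Apply Corollary~\ref{step} with $B=B_\rho D_\theta$, $B'=I$ and $\delta=\eta r'^2$. If $\eta$ is small enough, independently of $\theta$, then all the points $\beta$ lie in the gap given by Lemma~\ref{gaps} at $\rho'$, at the scale $r'$ and with $L=L(\theta)$. The conditions $\delta\le\delta_0$ and $r'$ small hold when $r$ is small in terms of $\theta$.
\end{proof}

The contradiction will come from a one-dimensional uncertainty principle. For $n=1$ we write $T^\theta=T^{D_\theta}$.

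\begin{lem}\label{unc}
Let $0<\eta<1/2$ and $\theta_j=(\eta/3)^j$. There is an integer $N=N(\eta)$ with the following property. Let $b_-<0<b_+$ and $a_1,\dots,a_N$ have moduli in $[2\eta,1]$, and set $I_j=\theta_j[a_j-\eta,a_j+\eta]$. Suppose that a family $f$ in the unit ball of $L^2(\re)$ satisfies
\begin{align}
|Tf(x,\xi)|&\le Ce^{-\eta/h}&&\text{for }|x|\le2,\ |\xi-b_\pm|\le\eta,\label{wall}\\
|T^{\theta_j}f(x,\xi)|&\le Ce^{-\eta\theta_j/h}&&\text{for }x\in I_j,\ |\xi|\le1,\ 1\le j\le N.\label{hole}
\end{align}
Then $f$ is negligible near $(0,0)$.
\end{lem}

\begin{proof}
Let $\Omega=[-2,2]\times[b_-,b_+]$ and $F=(2\pi h)^{-1}\int_\Omega Tf(\beta)g_\beta\,d\beta$. Then $\|F\|\le1$, and $f-F$ is negligible near $(0,0)$. The function $F$ is entire, and
\begin{equation}\label{type}
|F(z)|\le Ch^{-2}e^{2|\Im z|/h}\qquad(|z|\le1).
\end{equation}

We first estimate $F$ on $I_j$. Let $\theta=\theta_j$ and $\alpha=(x,\xi)$ with $x\in I_j$. By \eqref{over},
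\[
|\jap{g_\beta,g_\alpha^{D_\theta}}|\le e^{-\theta|\alpha-\beta|^2/4h}.
\]
If $\alpha\notin\Omega$, we estimate $T^\theta F(\alpha)$ from the integral over $\Omega$. If $\alpha\in\Omega$, we write $T^\theta F=T^\theta f-T^\theta(f-F)$, and use \eqref{hole} and the integral over $\re^2\setminus\Omega$. In both cases, each point $\beta$ in the domain of integration either is covered by \eqref{wall} or satisfies $|\alpha-\beta|\ge\eta$. Since $F(x)=c_\theta h^{-3/4}\int T^\theta F(x,\xi)\,d\xi$, we obtain
\begin{equation}\label{small}
|F(x)|\le Ch^{-2}e^{-\kappa\theta_j/h}\quad\text{on }I_j,\qquad\kappa=\eta^2/8 .
\end{equation}

Set $v=h\log(h^2|F|/C)$. On the upper half of the unit disc, $v-2\Im z$ is subharmonic. It is nonpositive by \eqref{type}, and it is at most $-\kappa\theta_j$ on $I_j$ by \eqref{small}. The intervals $I_j\subset\{\eta\theta_j\le|x|\le2\theta_j\}$ are disjoint. For $|z|\le\theta_N$ and $x\in I_j$, the Poisson kernel of the half-disc is
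\[
\frac{\Im z}\pi\Bigl(\frac1{|x-z|^2}-\frac1{|1-xz|^2}\Bigr)\ge\frac{\Im z}{60\,\theta_j^2}.
\]
So each interval contributes the same amount to the Poisson integral, and
\[
v(z)\le\Bigl(2-\frac{N\kappa\eta}{30}\Bigr)\Im z\le-\Im z\qquad\text{if }N\ge\frac{90}{\kappa\eta}.
\]
The lower half-disc is treated in the same way, so $v\le-|\Im z|$ for $|z|\le\theta_N$. The Poisson inequality in this disc gives $v\le-c<0$ for $|z|\le\theta_N/2$. Hence $F$ is negligible near $(0,0)$, and so is $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Take $\eta$ from Lemma~\ref{squeeze} and $N$ from Lemma~\ref{unc}. Then fix $r$ so small that Lemma~\ref{squeeze} applies for $\theta_1,\dots,\theta_N$. By composing a translation, a metaplectic operator and a dilation, we get a unitary operator $\mathcal U$ such that
\[
|T^{B_\rho D_\theta}u(t)(\rho+rB_\rho\alpha)|=|T^{D_\theta}\mathcal Uu(t)(\alpha)|,
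\]
where the right-hand side is taken with the parameter $h/r^2$. With this parameter, set
\[
f(y_1)=\int\mathcal Uu(t)(y_1,y')\,\overline{g_{X',\Xi'}(y')}\,dy',\qquad|(X',\Xi')|\le1,\quad t\text{ near }t_0 .
\]
Lemma~\ref{squeeze} says that this family satisfies \eqref{wall} and \eqref{hole}. By Lemma~\ref{unc}, $u(t)$ is negligible near $\rho$, uniformly for $t$ near $t_0$. This contradicts $\rho\in S$.
\end{proof}

\section{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
(i)$\Rightarrow$(ii). Let $S=\WF(u;t)$. By \eqref{mns}, the right-hand side of (ii) means that $S\cap\cT_+\cap NT_-=\emptyset$. If this fails, a forward trapped trajectory lies in $S$. Its limit points then lie in $S\cap\cT_-$. If it holds, Proposition~\ref{repel} applies with $K'=K$ and any $V$, so $S\cap K=\emptyset$. Every backward trapped trajectory of energy $1/2$ accumulates on $K$, and hence $S\cap\cT_-=\emptyset$.

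(ii)$\Rightarrow$(iii). If $u_0$ has compact support, the explicit free kernel shows that $u^0(t)$ is analytic, locally uniformly for $t>0$. So $\WF(u^0;t)=\emptyset$. Then \eqref{mns} and (ii) give $\WF(u;t)=\emptyset$.

(iii)$\Rightarrow$(iv). By taking adjoints we may assume $t>0$. Let $E(x,y)$ be the kernel, and let $\Omega$ be a ball. Baire's theorem in $L^2(\Omega)$ makes the analytic estimates uniform in $u_0$, that is,
\[
\sup_{x\in\Omega}\|\partial_x^\mu E(x,\cdot)\|_{L^2(\Omega)}\le C^{|\mu|+1}\mu!\,.
\]
Since $H_xE={}^t\!H_yE$, we get
\[
\|(H_x+{}^t\!H_y)^kE\|_{L^2(\Omega\times\Omega)}=2^k\|H_x^kE\|_{L^2(\Omega\times\Omega)}\le C^{k+1}(2k)!\,.
\]
For a second order elliptic operator with analytic coefficients, such bounds on the iterates imply analyticity \cite{KoNa}.

(iv)$\Rightarrow$(i). The analyticity of the kernel gives $\jap{e^{-i\tau H}g_\alpha,g_\beta}=\cO(e^{-c/h})$ for $\alpha,\beta\in\cC$. So we may take $s=\tau/h$.
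\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
The set $K$ is hyperbolic and locally maximal. We use the following standard facts; see \cite{FiHa}, and \cite{Co,BoRu} for (1) and (3).
\begin{itemize}
\item[(1)] The sets $W^s(\Lambda_j)$ partition $\cT_+$, and the sets $W^u(\Lambda_j)$ partition $\cT_-$. The $\Lambda_j$ form a Morse decomposition of $K$. In particular, by the second property of $J$, the set $K'=K\cap\bigcup_{j\notin J}W^s(\Lambda_j)$ is compact.
\item[(2)] For $\rho\in\Lambda_j$, the set $\bigcup_s\Phi^sW^u(\rho)$ is dense in $W^u(\Lambda_j)\cap\{p=1/2\}$.
\item[(3)] $W^u(\Lambda_j)$ has measure zero unless $\Lambda_j$ is a repeller in $\{p=1/2\}$.
\end{itemize}
Let $S=\WF(u;t)$. By \eqref{mns}, $S\cap NT_-=S_0$.

We first prove the inclusion $\subset$. Take a compact neighborhood $V$ of $K'$ that misses all $\Lambda_j$ with $j\in J$. A point of $S\cup\cT_-$ whose forward trajectory stays in $V$ lies in some $W^s(\Lambda_j)$ with $j\notin J$. By the definition of $J$ it is not in $S_0$. So it lies in $\cT_-$, and hence in $K'$. Proposition~\ref{repel} gives $S\cap\Lambda_j=\emptyset$ for $j\notin J$. As $S$ is closed, conic and invariant, it misses $W^u(\Lambda_j)$ for these $j$.

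For the other inclusion, we first show that $S$ contains no half of a stable curve. The flow preserves volume on the connected noncompact manifold $\{p=1/2\}$, so it has no repeller. By (3), $\cT_-$ has empty interior. If a stable arc were contained in $\cT_-$, it would lie in $K$. The local weak unstable manifolds of its points would then fill an open subset of $\cT_-\cap\{p=1/2\}$, which is impossible. So every half of a stable curve meets the open set $NT_-$. If it were contained in $S$, then $S_0$ would contain a stable arc, contrary to the hypothesis.

Now suppose that $S$ meets $W^s(\Lambda_j)$. Then $\Lambda=S\cap\Lambda_j$ is nonempty, compact and invariant. By Theorem~\ref{thB} and the previous paragraph, $W^u(\rho)\subset S$ for some $\rho\in\Lambda_j$. By (2), $W^u(\Lambda_j)\subset S$. In particular, $S$ meets $W^s(\Lambda_k)$ whenever $W^u(\Lambda_j)$ does. The set of indices $j$ for which $S$ meets $W^s(\Lambda_j)$ therefore contains $J$, and \eqref{formula} follows.
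\end{proof}

\appendix
\vskip 1cm
\centerline{\bf APPENDIX}

\section{Resolvent Estimates and Assumption B}

Here we prove Proposition~\ref{press}. Let $\chi_0\in C_0^\infty(\re^n;[0,1])$ be equal to $1$ near $0$. Let $\tilde P$ be obtained from $P$ by multiplying $a_{j,k}-\delta_{j,k}$, $a_j$ and $a_0$ by $\chi_0(x/R)$. For large $R$, the function $|x|^2$ is strictly convex along both flows in $\{|x|\ge R_0\}$, with $R_0$ independent of $R$. So the two flows have the same trapped set. We consider the following condition.

\begin{itemize}
\item[(R)] For all large $R$, all $\chi\in C_0^\infty(\re^n)$ and all $E>0$, there are $\eps,\gamma>0$ and $M\ge2$ such that, for small $h$, the operator $\chi(\tilde P-z)^{-1}\chi$ continues holomorphically from $\Im z>0$ to $\{|\Re z-E|\le\eps,\ \Im z\ge-\gamma h\}$, with norm at most $h^{-M}$ there.
\end{itemize}

The theorem of Nonnenmacher and Zworski \cite{NoZw2} covers selfadjoint elliptic semiclassical differential operators of order two that are flat outside a compact set (see \cite[\S3.2]{NoZw1}). It states that, if the trapped set is hyperbolic and the pressure of $-\varphi_+/2$ is negative, then this continuation exists and is polynomially bounded for $\Im z\le0$. Above the axis, the bound follows from the estimate $1/\Im z$ and the subharmonicity of the logarithm of the norm. So (R) holds in that case. The equivalence with $\dim_HK<2$ for $n=2$ is also recalled in \cite{NoZw2}.

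It remains to show that (R) implies Assumption B. Given $\cC$, choose $R_1\ge R_0$ with $\cC\subset\{|x|<R_1\}$, and $\chi\in C_0^\infty$ equal to $1$ on $\{|x|\le R_1+1\}$. Take $R$ so large that $P=\tilde P$ near the support of $\chi$. The constants in (R) may be taken uniform for $E\in p(\cC)$.

Let $\alpha\in\cC$, $E=p(\alpha)$ and $f=\chi g_\alpha$. The functions $f_j=(\tilde P-E)^jf$ are supported in a fixed compact set, and $\|f_j\|=\cO(h^{j/2})$. For $N\ge2$ we have
\[
(\tilde P-z)^{-1}f=-\sum_{j<N}\frac{f_j}{(z-E)^{j+1}}+\frac{(\tilde P-z)^{-1}f_N}{(z-E)^N}.
\]
In the formula
\[
\chi e^{-is\tilde P/h}f=\frac1{2\pi i}\int_{\Im z=h^2}e^{-isz/h}\chi(\tilde P-z)^{-1}f\,dz,\qquad s>0,
\]
we push the part $|\Re z-E|\le\eps$ of the contour down to $\Im z=-\gamma h$. The terms of the sum then have their pole above the contour, and they contribute nothing. Hence
\[
\|\chi e^{-is\tilde P/h}f\|\le C_N\bigl(h^{-N/2-M}e^{-\gamma s}+h^{N/2-M}\bigr),\qquad0<s\le1/h .
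\]
Taking first $N$ and then $M'\ge1$ large, this is $\cO(h^{n+3})$ at $s=M'\log(1/h)$.

Finally, we compare the two evolutions. For $\beta\in\cC$, Duhamel's formula gives
\[
\jap{\chi e^{-isP/h}g_\alpha-e^{-is\tilde P/h}f,\,g_\beta}=\frac ih\int_0^s\jap{[P,\chi]e^{-is'P/h}g_\alpha,\;e^{i(s-s')\tilde P/h}g_\beta}\,ds'.
\]
By conservation of energy, only a compact set of points of $T^*\re^n\setminus0$ over the support of $d\chi$ matters, modulo $\cO(h^\infty)$. If $H_p|x|^2\le0$ at such a point, its backward trajectory escapes without meeting $\cC$. Then $e^{-is'P/h}g_\alpha$ is negligible near it, by Lemma~\ref{out}. If $H_p|x|^2\ge0$, its forward trajectory for $\tilde P$ escapes without meeting $\cC$. Then the second factor is $\cO(h^\infty)$ near it, by Egorov's theorem until the trajectory is outgoing in the flat region, and by the explicit free evolution afterwards.

The integral is therefore $\cO(h^\infty)$. For small $h$ we conclude that $|\jap{e^{-isP/h}g_\alpha,g_\beta}|\le h^{n+2}$ at $s=M'\log(1/h)$. This is Assumption B with $c=1/M'$. \qed

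\end{document}
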